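\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}
\newtheorem{corr}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Sharp decay of correlations for non-H\"older observables
and non-H\"older Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rate of decay of correlations, against bounded
functions, on a Young tower when neither the observable nor the Jacobian
need be H\"older continuous. Suppose the return time has tail
$\cO(n^{-\alpha})$, the observable has variations $\cO(n^{-\gamma})$, and
the logarithm of the Jacobian has variations $\cO(n^{-p})$, where
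$\alpha,p>1$ and $\gamma>0$. Then correlations decay with exponent
\[ \min\{\alpha-1,\ \gamma,\ p-\tfrac12,\ p-\tfrac1\alpha\}, \]
with an extra factor $\sqrt{\log n}$ in the Jacobian term when $\alpha=2$.
For all values of the parameters we construct a tower attaining the bound.

For H\"older Jacobians this gives the sharp form of a theorem of Lynch. For
full shifts it replaces the classical rate $n^{1-p}$ by $n^{1/2-p}$. We also
obtain the Central Limit Theorem when $\alpha>2$ and $\gamma>\frac12$, and
show that it can fail when $\gamma=\frac12$.
\end{abstract}

\section{Introduction}

This paper concerns the speed of mixing of non-uniformly expanding maps
under weak smoothness assumptions. For a map $f$ preserving a probability
measure $\nu$, this speed is measured by the \emph{correlation function}
\[ \cC_n(\varphi,\psi;\nu)=\left|\int(\varphi\circ f^n)\,\psi\,d\nu
   -\int\varphi\,d\nu\int\psi\,d\nu\right| . \]
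We look for bounds which hold uniformly over $\|\varphi\|_\infty\le1$.

When $f$ is modelled by one of the \emph{towers} of Young \cite{Y}, three
things can slow the decay: long return times, irregularity of $\psi$, and
irregularity of the Jacobian. Lynch \cite{Ly} studied the first two. For a
return time with tail $\cO(n^{-\alpha})$ and an observable with variations
$\cO(n^{-\gamma})$, his main theorem gives the bound
$\cO(\max(n^{1-\alpha},n^{2-\zeta\gamma}))$, with a logarithm when the
exponents coincide. Here $\zeta<1$ is a constant depending on the system and
on the oscillation of $\psi$, and $\gamma$ must exceed $2/\zeta$.

We treat all three effects together and obtain upper and lower bounds of the
same order. Lynch's term $n^{2-\zeta\gamma}$ becomes $n^{-\gamma}$, for every
$\gamma>0$. A Jacobian with variations $\cO(n^{-p})$ contributes
$b_nn^{-p}$, where
\begin{equation}\label{bn}
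 b_n=\begin{cases}\sqrt n&\text{if }\alpha>2,\\
 \sqrt{n\log(n+1)}&\text{if }\alpha=2,\\
 n^{1/\alpha}&\text{if }1<\alpha<2.\end{cases}
\end{equation}
This is smaller by a power of $n$ than the term $n^{1-p}$ in the earlier
estimates known to us (see \S\ref{related}). It also shows that the Jacobian
and the return time interact. For example, $\alpha=\frac32$ alone gives the
rate $n^{-1/2}$ and $p=\frac{11}{10}$ alone gives $n^{-3/5}$, but the optimal
rate when both occur is $n^{-13/30}$.

\section{Statement of results}
\label{results}

For a bounded function $\psi$ on a metric space, let
$\mathcal R_\varepsilon(\psi)$ be the supremum of $|\psi(x)-\psi(y)|$ over
$d(x,y)\le\varepsilon$. Keeping the name used in \cite{Ly}, we write
\[ \psi\in(R4,\gamma)\quad\text{if}\quad
   \mathcal R_\varepsilon(\psi)=\cO(|\log\varepsilon|^{-\gamma})
   \text{ as }\varepsilon\to0 . \]
Any $\gamma>0$ is allowed.

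We begin with some consequences for particular maps. The general theorem,
which covers arbitrary moduli of continuity, is in \S\ref{towers}. Each
statement below gives a sequence $(u_n)$ such that
\[ \cC_n(\varphi,\psi;\nu)\le\|\varphi\|_\infty\,C(\psi)\,u_n \]
for all bounded $\varphi$ and all $\psi\in(R4,\gamma)$, where $\nu$ is the
absolutely continuous invariant probability measure (acip). We say that
\emph{the Central Limit Theorem holds} if
$n^{-1/2}\sum_{j<n}(\psi\circ f^j-\int\psi\,d\nu)$ converges in distribution
to a centred normal law. The variance is allowed to be zero, and we do not
study when this happens.

\subsection{Uniformly expanding maps}

\begin{theorem}\label{uniformthm}
Let $f$ be a $C^1$ map of the circle with $|f'|>1$ and
$\log|f'|\in(R4,p)$ for some $p>1$. Then we may take
$u_n=n^{-\gamma}+n^{1/2-p}$. The Central Limit Theorem holds when
$\gamma>\frac12$.
\end{theorem}

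If $f$ is $C^2$ then $p$ is arbitrary and the rate is $n^{-\gamma}$. The rate
in \cite{Ly} is $n^{1-\zeta\gamma}$.

\subsection{Maps with indifferent fixed points}

Let $\alpha>1$, and let $x_*\in(0,1)$ solve $x+x^{1+1/\alpha}=1$.

\begin{theorem}\label{indiffthm}
Let $f(x)=x+x^{1+1/\alpha}$ on $[0,x_*)$, and let $f:[x_*,1]\to[0,1]$ be a
$C^1$ bijection with $f'>1$ and $\log f'\in(R4,p)$ for some $p>1$. Then we
may take $u_n=n^{1-\alpha}+n^{-\gamma}+b_nn^{-p}$. The Central Limit Theorem
holds when $\alpha>2$ and $\gamma>\frac12$.
\end{theorem}

For the Manneville--Pomeau map the last term may be dropped. The rate
$n^{1-\alpha}$ known for H\"older observables therefore persists for all
$\gamma\ge\alpha-1$.

\subsection{Other non-uniformly expanding maps}

The terms in the next statement are explained in \S\ref{towers} and
\S\ref{applications}.

\begin{theorem}\label{generalthm}
Suppose $f$ admits a tower with H\"older Jacobian, H\"older projection, and
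return time tail $\cO(n^{-\alpha})$, $\alpha>1$. For the acip obtained from
the tower we may take $u_n=n^{1-\alpha}+n^{-\gamma}$. The Central Limit
Theorem holds when $\alpha>2$ and $\gamma>\frac12$.
\end{theorem}

This applies to all the systems in \cite[\S2]{Ly}. For the Collet--Eckmann
maps and the Viana maps considered there, $\alpha$ is arbitrary and the rate
is $n^{-\gamma}$.

\section{Young's tower}
\label{towers}

We work with the symbolic form of the tower. Let $\mathcal A$ be a finite or
countable alphabet with at least two letters. Let $\Delta_0$ be the space of
sequences $x=x_0x_1\ldots$ in $\mathcal A$, and let $G$ be the shift on
$\Delta_0$. The cylinder of a word $a$ is written $[a]$, and the length of
$a$ is $|a|$. The \emph{separation time} is $s(x,y)=\min\{n:x_n\ne y_n\}$.

Let $m_0$ be a Borel probability measure on $\Delta_0$ with a \emph{Jacobian}
$J:\Delta_0\to(0,\infty)$. This means that $m_0(GE)=\int_EJ\,dm_0$ for Borel
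sets $E\subset[a]$, $a\in\mathcal A$. Let $R:\mathcal A\to\{1,2,\ldots\}$ be
a \emph{return time}. We put $R(x)=R(x_0)$ for a sequence $x$, and
$R(a)=\sum_iR(a_i)$ for a finite word $a$. The tower is
\[ \Delta=\{(x,\ell):0\le\ell<R(x)\},\qquad
 F(x,\ell)=\begin{cases}(x,\ell+1)&\text{if }\ell+1<R(x),\\
 (Gx,0)&\text{otherwise.}\end{cases} \]
We identify $x$ with $(x,0)$, and let $m$ be the measure given by a copy of
$m_0$ on each level. Let $\eta$ be the partition of $\Delta$ into the sets
$[a]\times\{\ell\}$, $a\in\mathcal A$. We put $s((x,\ell),(y,\ell))=s(x,y)$,
and $s=0$ for points on different levels. Our standing assumptions are as
follows.

\begin{itemize}
\item \emph{Aperiodicity:} $\gcd\{R(a):a\in\mathcal A\}=1$.
\item \emph{Tail:} $m_0\{R>n\}=\cO(n^{-\alpha})$ for some $\alpha>1$.
\item \emph{Distortion:} one of the following holds for all $x,y$ with
$s(x,y)\ge1$:
\begin{align*}
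 (D_p)&\quad|\log J(x)-\log J(y)|\le C\,s(x,y)^{-p},
   &&\text{where }1<p<\infty;\\
 (D_\infty)&\quad|\log J(x)-\log J(y)|\le C\beta^{s(x,y)},
   &&\text{where }0<\beta<1.
\end{align*}
\end{itemize}
We call the Jacobian \emph{H\"older} if $(D_\infty)$ holds. This is the
assumption of \cite{Y,Ly}, and it implies $(D_p)$ for every $p$. The towers
of those papers are put in symbolic form by coding points by their
itineraries. The Jacobian and any uniformly continuous observable then extend
to all sequences by continuity.

For bounded $\psi:\Delta\to\mathbb R$, real $t\ge0$ and $n\ge1$, define
\[ v_t(\psi)=\sup\{|\psi(z)-\psi(z')|:s(z,z')\ge t\},\qquad
   \cV_n(\psi)=\sum_{j=1}^n\frac{v_j(\psi)}{\sqrt j}. \]
We write $\psi\in(V4,\gamma)$ if $v_n(\psi)=\cO(n^{-\gamma})$. All functions
are assumed measurable, and $\|\cdot\|_\infty$ is the supremum norm. Here is
the main result.

\begin{theorem}\label{towerthm}
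The map $F$ has a unique acip $\nu$, and $\nu$ is mixing. There are constants
$C,c>0$ such that for all bounded $\varphi,\psi$ and all $n\ge1$,
\[ \cC_n(\varphi,\psi;\nu)\le C\|\varphi\|_\infty\,u_n, \]
where $u_n$ may be chosen as follows.

\emph{Case 1:} If $(D_\infty)$ holds and
$m_0\{R>n\}=\cO(e^{-c_0n^\kappa})$ for some $c_0>0$ and $0<\kappa\le1$, then
\[ u_n=\|\psi\|_\infty e^{-cn^\kappa}+v_{cn}(\psi). \]

\emph{Case 2:} If $(D_\infty)$ holds, then
\[ u_n=\|\psi\|_\infty n^{1-\alpha}+v_{cn}(\psi). \]

\emph{Case 3:} If $(D_p)$ holds, then, with $b_n$ as in (\ref{bn}),
\[ u_n=\|\psi\|_\infty\bigl(n^{1-\alpha}+b_nn^{-p}\bigr)
       +v_{cn}(\psi)+n^{1/2-p}\,\cV_n(\psi). \]
In particular, if $\psi\in(V4,\gamma)$ for some $\gamma>0$, then
\begin{equation}\label{mainrate}
 u_n=\cO\bigl(n^{1-\alpha}+n^{-\gamma}+b_nn^{-p}\bigr).
\end{equation}
\end{theorem}

Cases 1 and 2 improve every non-H\"older estimate in
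\cite[Theorem 6]{Ly}. With exponential tails, for instance, variations of
order $e^{-n^\gamma}$ ($\gamma<1$) or $e^{-(\log n)^\gamma}$ ($\gamma>1$) now
give the rates $e^{-(cn)^\gamma}$ and $e^{-(\log cn)^\gamma}$, with no loss
in $\gamma$.

To state the lower bounds, let $U_n(\gamma)$ be the supremum of
$\cC_n(\varphi,\psi;\nu)$ over all $\varphi,\psi$ with
$\|\varphi\|_\infty\le1$, $\|\psi\|_\infty\le1$ and
$v_j(\psi)\le j^{-\gamma}$ for every $j\ge1$. The symbols $\lesssim$,
$\gtrsim$, $\asymp$ denote inequalities up to positive constants which depend
only on the tower and on the exponents.

\begin{theorem}\label{sharpthm}
\begin{enumerate}
\item On every tower,
$U_n(\gamma)\gtrsim n^{-\gamma}+\sum_{\ell>n}m_0\{R>\ell\}$.
\item For all $\alpha,p>1$ there is a tower satisfying $(D_p)$ and
$m_0\{R>n\}\asymp n^{-\alpha}$, and a function $\psi:\Delta\to\{\pm1\}$
constant on elements of $\eta$, such that
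\[ \sup_{\|\varphi\|_\infty\le1}\cC_n(\varphi,\psi;\nu)\gtrsim b_nn^{-p}
   \quad\text{for all }n\ge1. \]
On this tower, $U_n(\gamma)\asymp n^{1-\alpha}+n^{-\gamma}+b_nn^{-p}$ for
every $\gamma>0$.
\item For every $p>1$ there is a tower satisfying $(D_p)$, with four letters
and $R\equiv1$, on which $U_n(\gamma)\asymp n^{-\gamma}+n^{1/2-p}$ for every
$\gamma>0$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{towerthm} also yields a Central Limit Theorem, even
in a range where the bound (\ref{mainrate}) is not summable.

\begin{corr}\label{clt}
If $\alpha>2$, the Central Limit Theorem holds for every bounded $\psi$ with
$\sum_jv_j(\psi)/\sqrt j<\infty$. In particular it holds on $(V4,\gamma)$ for
$\gamma>\frac12$. It can fail for $\psi\in(V4,\frac12)$, even on a Bernoulli
shift.
\end{corr}

\section{Overview of method}

Let $P$ be the transfer operator of $(F,\nu)$, and suppose
$\int\psi\,d\nu=0$. The task is to bound $\|P^n\psi\|_1$. Under $(D_p)$, two
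points which agree for $n$ symbols have Jacobians along their inverse
branches which agree up to a relative error
$\sum_{j>n}j^{-p}\asymp n^{1-p}$. This is the origin of the usual rate. Our
aim is to incur this error once for a whole block of $n$ iterates.

Fix $x\in\Delta_0$ and a time $T\ge3n$. For suitable signs $w_i$,
\[ \sum_{T-n<j\le T}|P^j\psi(x)|=P^TH(x),\qquad
   H=\sum_{i<n}w_i\,\psi\circ F^i . \]
In \S\ref{base} we prove a mixing estimate in which the distortion error
$n^{1-p}$ multiplies only the $L^1$ norm of $H$. Because of cancellation,
this norm should be of order $b_n$, whatever the signs. Since
$\|P^j\psi\|_1$ is non-increasing in $j$, we may then divide by the length of
the block, and we arrive at $n^{1-p}b_n/n=b_nn^{-p}$.

The cancellation has to be proved without summable correlations. In
\S\ref{sums} we bound $\|H\|_1$ in terms of the sums $\sum_j|P^j\psi(x)|$ on
shorter time scales. The two inequalities together form a recursion over
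dyadic scales, which closes because $\sum_i2^{i(1-p)}<\infty$.

For the lower bound we build a process in which rare symbols are slightly
biased towards the sign of a long Birkhoff sum in their past.

\section{Related work}
\label{related}

The closest earlier result on non-H\"older observables is that of Lynch
\cite{Ly}. Ullah and Vilarinho \cite{UV} have recently extended it to induced
maps without full branches, with the same rates $n^{1-\zeta\gamma}$ and
$\max(n^{1-\alpha},n^{2-\zeta\gamma})$. Ruziboev \cite{Ru} treats invertible
systems. For H\"older data the rate $n^{1-\alpha}$ is due to Young \cite{Y},
and precise asymptotics are due to Sarig \cite{S} and Gou\"ezel \cite{G}.
Cases 1 and 2 of Theorem \ref{towerthm} can be deduced from the H\"older
theory by approximation, and we prove Case 1 in this way. With exponential
tails, non-H\"older observables have also been handled through dependence
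coefficients; see \cite[\S4.3]{DMR}. The main new content of this paper is
Case 3 and the lower bounds which match it.

Towers with non-H\"older Jacobian were studied by Buzzi and Maume-Deschamps
\cite{BM}. Under a distortion condition which implies $(D_p)$, and for
observables adapted to that condition, they obtain the rate
$n^{1-\min(p,\alpha-\varepsilon)}$. They allow returns which are not onto,
and we do not.

When $\mathcal A$ is finite and $R\equiv1$, our measures $\nu$ are the
equilibrium states of potentials with variations $\cO(n^{-p})$ on a full
shift \cite{W}. Rates of mixing for these are given by Kondah, Maume and
Schmitt \cite{KMS}, Bressaud, Fern\'andez and Galves \cite{BFG}, Pollicott
\cite{P}, Fan and Jiang \cite{FJ}, and Gallesco and Takahashi \cite{GT}. For
potentials not assumed to be normalised, we know of no earlier bound better
than $n^{1-p}$. These estimates, like those of \cite{BM}, are typically
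stated with the $L^1$ norm of $\varphi$. Our improvement concerns bounded
$\varphi$, as in \cite{Y,Ly}.

Several of our tools are borrowed. Lemma \ref{qualitative} adapts the proof
of the renewal theorem by Erd\H os, Feller and Pollard \cite{EFP}.
Proposition \ref{moment} combines a summation along the columns of the tower,
in the spirit of \cite{KKM2}, with a dyadic martingale decomposition of the
kind used by Peligrad and Utev \cite{PU}. The use of summability along powers
of two goes back to Ibragimov \cite{I}. The example in \S\ref{example} uses
majorities on many scales, as Bramson and Kalikow \cite{BK} did for a
different purpose.

\section{Distortion and approximation}

This section collects the standard estimates in the form we need. Put
$W_t=(1+t)^{1-p}$ when working under $(D_p)$, and $W_t=\beta^t$ under
$(D_\infty)$. Let $J_k=\prod_{i<k}J\circ G^i$. For a word $a$ of length $k$,
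summing the distortion bound gives
\[ |\log J_k(ax)-\log J_k(ay)|\le CW_{s(x,y)} . \]
The densities $\sum_{|a|=k}1/J_k(ax)$ of the measures $G^k_*m_0$ obey the
same inequality and have integral $1$. They are therefore equicontinuous and
uniformly bounded away from $0$ and $\infty$. By a diagonal argument, a
subsequence of their Ces\`aro averages converges pointwise to an invariant
density $\rho$ with the same bounds. Put
\[ \mu=\rho\,m_0,\qquad g(a|x)=\frac{\rho(ax)}{\rho(x)J_{|a|}(ax)} . \]
Then $\sum_{|a|=k}g(a|x)=1$ and $\int g(a|x)\,d\mu(x)=\mu[a]>0$. Hence there
is a constant $K$ such that for all words $a$ and all $x,y\in\Delta_0$,
\begin{equation}\label{gibbs}
 K^{-1}\mu[a]\le g(a|x)\le K\mu[a],\qquad
 |g(a|x)-g(a|y)|\le KW_{s(x,y)}\,\mu[a].
\end{equation}

Let $\bar R=\int R\,d\mu$, and let $\nu$ be given by a copy of $\mu/\bar R$
on each level. This is an acip equivalent to $m$. From now on $L^1$ and $L^2$
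norms on $\Delta$ refer to $\nu$. The transfer operator is defined at every
point by
\[ Pf(x,\ell)=f(x,\ell-1)\quad(\ell\ge1),\qquad
   Pf(x,0)=\sum_{a\in\mathcal A}g(a|x)\,f(ax,R(a)-1). \]
It is positive, preserves integrals, and does not increase the $L^1$ or
supremum norm. It also satisfies
\begin{equation}\label{basic}
 P(f\circ F)=f,\qquad P^jf(x,\ell)=P^{j-\ell}f(x)\quad(j\ge\ell).
\end{equation}
Let $\eta_k=\bigvee_{i<k}F^{-i}\eta$, and let $\cH_k$ be the space of bounded
functions which are constant on each element of $\eta_k$.

\begin{lemma}\label{distortion}
Let $H\in\cH_k$ and $j\ge k\ge1$. For $x,y\in\Delta_0$,
\[ |P^jH(x)|\lesssim\|H\|_1,\qquad
   |P^jH(x)-P^jH(y)|\lesssim W_{s(x,y)}\|H\|_1 . \]
For $z,z'\in\Delta$, we have
$|P^jH(z)-P^jH(z')|\lesssim W_{s(z,z')}\|H\|_\infty$.
\end{lemma}

\emph{Proof:} For $i\ge1$ and $x\in\Delta_0$,
\begin{equation}\label{preimages}
 P^iH(x)=\sum_{(a,l)}g(a|x)\,H(ax,l),
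\end{equation}
where the sum is over words $a$ and levels $0\le l<R(a_0)$ with $R(a)-l=i$.
The sets $[a]\times\{l\}$ are distinct elements of $\eta_i$, of measure
$\mu[a]/\bar R$. When $i=j$ the function $H$ is constant on each of them, so
the first two bounds follow from (\ref{gibbs}).

For the third we may suppose $z=(x,\ell)$ and $z'=(y,\ell)$ with $x_0=y_0$.
If $\ell\ge j$, the difference is $H(x,\ell-j)-H(y,\ell-j)=0$. Otherwise use
(\ref{preimages}) with $i=j-\ell$. The points $(ax,l)$ and $(ay,l)$ lie in
the same element of $\eta_j$, so $H(ax,l)=H(ay,l)$, and (\ref{gibbs}) applies
again. \hfill$\square$

\medskip
Let $N_n(z)$ be the number of times $1\le j<n$ with $F^jz\in\Delta_0$. Put
$\tau_n=n^{1-\alpha}$. When proving Case 1, put instead
$\tau_n=e^{-c_1n^\kappa}$ with $c_1>0$ sufficiently small. In either case the
levels above $n$ have total measure $\cO(\tau_n)$.

\begin{sublemma}\label{returns}
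There is $c\in(0,1)$ such that $\nu\{N_n<cn\}\lesssim\tau_n$.
\end{sublemma}

\emph{Proof:} This is the truncation argument of Fuk and Nagaev. We may
assume $n\ge24$. Let $d=\lfloor cn\rfloor$ and $R_d=\sum_{i<d}R\circ G^i$. If
$N_n(x,\ell)<cn$, then $R(x)>n/2$ or $R_d(Gx)\ge n/2$. The first event has
$\nu$-measure $\cO(\tau_n)$. By (\ref{gibbs}), the law of $Gx$ under $\nu$ is
at most $K\mu$. So it suffices to bound $\mu\{R_d\ge n/2\}$.

Put $L=n/8$ and $\lambda=\frac{\alpha-1}2L^{-1}\log L$. In Case 1 put instead
$\lambda=\frac{c_0}2L^{\kappa-1}$. On $\{R\le L\}$, the function
$e^{\lambda R}$ is at most $\max(R,3)^{(\alpha-1)/2}$, respectively
$e^{c_0R^\kappa/2}$. Thus $K\int_{R\le L}Re^{\lambda R}\,d\mu\le C_1$ for
some $C_1\ge1$ independent of $n$. For every $x$ it follows that
\[ \sum_{a\in\mathcal A:\,R(a)\le L}g(a|x)\,e^{\lambda R(a)}
   \le1+C_1\lambda . \]
Integrating out the first $d$ letters one at a time, and using Markov's
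inequality, we get
\[ \mu\{R_d\ge n/2\}\le d\,\mu\{R>L\}+e^{C_1\lambda d-\lambda n/2}. \]
With $c=1/(4C_1)$ this is at most
$n\mu\{R>L\}+e^{-2\lambda L}\lesssim\tau_n$. \hfill$\square$

\begin{lemma}\label{approx}
For every bounded $f$ and $n\ge1$ there are $f_n,E\in\cH_n$ with
\[ \|f_n\|_\infty\le\|f\|_\infty,\qquad|f-f_n|\le E,\qquad
   \|E\|_1\lesssim\tau_n\|f\|_\infty+v_{cn}(f). \]
\end{lemma}

\emph{Proof:} The function $N_n$ is constant on each element of $\eta_n$, and
two points of the element have separation time greater than $N_n$. Let $f_n$
be the infimum of $f$ on each element, and take
$E=v_{cn}(f)+2\|f\|_\infty\one_{\{N_n<cn\}}$. \hfill$\square$

\section{Convergence on the base}
\label{base}

In this section and the next we assume $(D_p)$ and take
$\tau_n=n^{1-\alpha}$. We first prove uniform convergence without a rate. Let
$\delta_n$ be the supremum of $|P^{k+j}H(x)|$ over all $k\ge1$, $j\ge n$,
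$x\in\Delta_0$ and $H\in\cH_k$ with $\int H\,d\nu=0$ and
$\|H\|_\infty\le1$.

\begin{lemma}\label{qualitative}
$\delta_n\to0$ as $n\to\infty$.
\end{lemma}

\emph{Proof:} The sequence decreases to some $\delta\in[0,1]$. Changing signs
if necessary, choose admissible $H_i\in\cH_{k_i}$, $j_i\to\infty$ and points
$x^i\in\Delta_0$ with $P^{k_i+j_i}H_i(x^i)\to\delta$. For a fixed integer
$u\ge0$ and large $i$, put $f_{i,u}=P^{k_i+j_i-u}H_i$. Then
\begin{equation}\label{fiu}
 |f_{i,u}|\le1,\qquad\int f_{i,u}\,d\nu=0,\qquad
 \limsup_i\,\sup_{\Delta_0}f_{i,u}\le\delta .
\end{equation}

We claim that $f_{i,R(a)}(ax^i)\to\delta$ for every word $a$. Given
$\varepsilon>0$, choose a finite set $\mathcal B$ of words of length $|a|$
which contains $a$ and satisfies
$\sum_{b\in\mathcal B}\mu[b]>1-\varepsilon$. Expanding $P^{k_i+j_i}$ over the
last $|a|$ letters before $x^i$, we have for large $i$
\[ f_{i,0}(x^i)-\delta\le\sum_{b\in\mathcal B}g(b|x^i)
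   \bigl(f_{i,R(b)}(bx^i)-\delta\bigr)+K\varepsilon . \]
The left side tends to $0$, and each summand has upper limit at most $0$. So
the summand with $b=a$ has lower limit at least $-K\varepsilon$. Since
$\varepsilon$ is arbitrary and $g(a|x^i)\ge\mu[a]/K$, the claim follows.

By aperiodicity there is $u_0$ such that every integer $\ge u_0$ equals
$R(a')$ for some word $a'$. Let $b$ be a word of length $q$. Applying the
claim to $a=ba'$, and then Lemma \ref{distortion}, we find
\[ \liminf_i\,\inf_{[b]}f_{i,u}\ge\delta-CW_q
   \quad\text{for every }u\ge R(b)+u_0 . \]
As $f_{i,u}(x,\ell)=f_{i,u+\ell}(x)$, the same bound holds on each level
above $[b]$. Let $\Omega$ be the part of the tower above finitely many
cylinders of length $q$. Taking $u$ large and using (\ref{fiu}), we obtain
\[ 0\ge(\delta-CW_q)\,\nu(\Omega)-\nu(\Delta\setminus\Omega). \]
Let $\Omega$ increase to $\Delta$, and then let $q\to\infty$. This gives
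$\delta=0$. \hfill$\square$

\medskip
We now turn this into a rate, keeping the two norms of $H$ separate.

\begin{prop}\label{twonorm}
Let $H\in\cH_k$ with $\int H\,d\nu=0$. For $j\ge n\ge1$ and $x\in\Delta_0$,
\[ |P^{k+j}H(x)|\lesssim n^{1-p}\|H\|_1+n^{1-\alpha}\|H\|_\infty , \]
with a constant independent of $k$.
\end{prop}

\emph{Proof:} Assume $H\ne0$. Write $\varepsilon_n$ for the right side, and
put
\[ D_n=\sup_{j\ge n}\,\sup_{\Delta_0}|P^{k+j}H|\le\|H\|_\infty . \]
Fix $j\ge4n$. Let $h=P^{k+j-2n}H$ and $f=h\one_{\{\ell\le n\}}$. For
$\ell\le n$ we have $f(x,\ell)=P^{k+j-2n-\ell}H(x)$, and $j-2n-\ell\ge n$.
Hence $\|f\|_\infty\le D_n$, and Lemma \ref{distortion} gives
$v_{cn}(f)\lesssim n^{1-p}\|H\|_1$.

Take $f_n$ and $E$ from Lemma \ref{approx}, and put
$E'=E+\|H\|_\infty\one_{\{\ell>n\}}$. Then
\[ E'\in\cH_n,\qquad|h-f_n|\le E',\qquad\|E'\|_1\lesssim\varepsilon_n . \]
Since $h$ has mean zero, $|\int f_n\,d\nu|\lesssim\varepsilon_n$. By Lemma
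\ref{distortion}, $P^{2n}E'\lesssim\varepsilon_n$ on $\Delta_0$. So on
$\Delta_0$,
\[ |P^{2n}h|\le\Bigl|P^{2n}\Bigl(f_n-\int f_n\,d\nu\Bigr)\Bigr|
   +\Bigl|\int f_n\,d\nu\Bigr|+P^{2n}E'
   \le2\delta_nD_n+C\varepsilon_n . \]
We have shown that $D_{4n}\le2\delta_nD_n+C\varepsilon_n$.

Let $\Lambda=4^{\max(p,\alpha)}$, so that
$\varepsilon_n\le\Lambda\varepsilon_{4n}$. By Lemma \ref{qualitative} there
is $n_0$, independent of $H$ and $k$, with
$2\Lambda\delta_{n_0}\le\frac12$. For $n\ge n_0$,
\[ \frac{D_{4n}}{\varepsilon_{4n}}\le\frac12\,\frac{D_n}{\varepsilon_n}
   +C\Lambda , \]
while $D_n/\varepsilon_n\le n_0^{\alpha-1}$ for $n\le n_0$. So
$D_n/\varepsilon_n$ is uniformly bounded along $n=4^in_0$. The remaining
values of $n$ follow because $D_n$ is non-increasing. \hfill$\square$

\section{Weighted Birkhoff sums}
\label{sums}

Fix $\psi$ with $\int\psi\,d\nu=0$ and $\|\psi\|_\infty\le1$. Put
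$e_n=n^{1-\alpha}+v_{cn}(\psi)$, and
\[ M(n)=\sup_{|w_j|\le1}\Bigl\|\sum_{j=0}^{n-1}w_j\,\psi\circ F^j\Bigr\|_1,
   \qquad A(n)=\sup_{x\in\Delta_0}\sum_{j=1}^n|P^j\psi(x)| , \]
where the $w_j$ are real numbers. We shall bound each of $M$ and $A$ in terms
of the other. The symbol $\sum^*$ denotes a sum over powers of two.

\begin{lemma}\label{block}
For $n\ge1$, $T\ge3n$ and $x\in\Delta_0$,
\[ \sum_{T-n<j\le T}|P^j\psi(x)|\lesssim n^{1-p}M(n)+ne_n . \]
\end{lemma}

\emph{Proof:} Take $\psi_n$ and $E$ from Lemma \ref{approx}. Put
$\psi'=\psi_n-\int\psi_n\,d\nu$ and $E'=E+\|E\|_1$. Then
$\psi',E'\in\cH_n$, $|\psi-\psi'|\le E'$ and $\|E'\|_1\lesssim e_n$. Let
$w_i$ be the sign of $P^{T-i}\psi(x)$, and let
$H=\sum_{i<n}w_i\,\psi'\circ F^i$. By (\ref{basic}) and Lemma
\ref{distortion},
\[ \sum_{i<n}|P^{T-i}\psi(x)|\le P^TH(x)+\sum_{i<n}P^{T-i}E'(x)
   \le P^TH(x)+Cne_n . \]
The function $H$ lies in $\cH_{2n}$ and has mean zero. Moreover
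$\|H\|_\infty\le2n$ and $\|H\|_1\le M(n)+Cne_n$. Now apply Proposition
\ref{twonorm} with $k=2n$. \hfill$\square$

\begin{prop}\label{moment}
If $n$ is a power of two, then
\[ M(n)\lesssim b_n+\sqrt n\,\sideset{}{^*}\sum_{r\le n}r^{-1/2}A(r). \]
\end{prop}

\emph{Proof:} Put $B(r)=\sum_{\ell\ge0}\min(\ell+1,r)\,\mu\{R>\ell\}$. If
$\alpha\ge2$ then $B(r)\lesssim1+\log r$. If $\alpha<2$ then
$B(r)\lesssim r^{2-\alpha}\le r^{1/\alpha}$, and $1/\alpha>1/2$. In both
cases
\begin{equation}\label{Bsum}
 \sqrt n\,\sideset{}{^*}\sum_{r\le n}r^{-1/2}\bigl(B(r)+r^{2-\alpha}\bigr)
 \lesssim b_n .
\end{equation}

\emph{Step 1: summing along columns.} Fix weights $|w_j|\le1$. Let
$\Gamma=F^{-1}\Delta_0$ be the roof of the tower, and let
$Qf=\one_{\Delta\setminus\Delta_0}Pf$. Thus $Q^i\psi(x,\ell)$ equals
$\psi(x,\ell-i)$ if $i\le\ell$, and is $0$ otherwise. For $0\le t<n$ define
\[ \chi_t=\sum_{j=0}^tw_jQ^{t-j}\psi,\qquad y_t=\one_\Gamma\chi_t,\qquad
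   f_t=Py_t=(P-Q)\chi_t . \]
Then $|\chi_t(x,\ell)|\le\min(\ell+1,n)$. With $\chi_{-1}=0$, we have
$w_t\psi=\chi_t-Q\chi_{t-1}$ and $(Q\chi_t)\circ F=\chi_t-y_t$. Summing over
$t$ gives
\[ \sum_{t<n}w_t\,\psi\circ F^t=S'+S''+(\chi_{n-1}-y_{n-1})\circ F^{n-1}, \]
where
\[ S'=\sum_{t<n}\bigl(y_t\circ F^t-(Py_t)\circ F^{t+1}\bigr),\qquad
   S''=\sum_{t<n}f_t\circ F^{t+1}. \]
The boundary term has $L^1$ norm at most $B(n)\lesssim b_n$.

\emph{Step 2: the sum $S'$.} Let $\EE_tf=(P^tf)\circ F^t$. This is the
conditional expectation with respect to the $\sigma$-algebra generated by
$F^t$, and these $\sigma$-algebras decrease. For any bounded $y$, the
function $y\circ F^t-(Py)\circ F^{t+1}$ equals
$(\EE_t-\EE_{t+1})(y\circ F^t)$, so such functions are orthogonal for
different $t$. We have $|y_t|\le R\one_\Gamma$. Split $y_t$ according to
whether $R\le b_n$, and estimate the first part in $L^2$ and the second in
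$L^1$. By the tail assumption and (\ref{bn}),
\[ \|S'\|_1\le\Bigl(n\int_{R\le b_n}R^2\,d\mu\Bigr)^{1/2}
   +2n\int_{R>b_n}R\,d\mu\lesssim b_n . \]

\emph{Step 3: blocks of $S''$.} For an interval of integers
$I=[u,T)\subset[0,n)$ of length $r$, put
\[ Y_I=\EE_T\sum_{t\in I}f_t\circ F^{t+1}
      =\Bigl(\sum_{t\in I}P^{T-1-t}f_t\Bigr)\circ F^T . \]
We claim that
\begin{equation}\label{YI}
 \|Y_I\|_\infty\le A(r)+KB(r).
\end{equation}
Since $Y_I$ is linear in the weights, we may treat $j<u$ and $j\ge u$
separately.

The weights with $j<u$ contribute at most $(R-(t-u))^+$ to $|y_t|$. By
(\ref{gibbs}) they contribute at most $K\sum_{\ell\ge t-u}\mu\{R>\ell\}$ to
$|f_t|$. The sum of this over $t\in I$ is $KB(r)$.

For $j\in I$, the coefficient of $w_j$ in $\sum_{t\in I}P^{T-1-t}f_t$ is the
telescoping sum
\[ \sum_{t=j}^{T-1}P^{T-1-t}(P-Q)Q^{t-j}\psi=(P^{T-j}-Q^{T-j})\psi . \]
At $(x,\ell)$ this is $0$ if $T-j\le\ell$, and is $P^{T-j-\ell}\psi(x)$
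otherwise. These weights therefore contribute at most $A(r)$, which proves
(\ref{YI}).

\emph{Step 4: the sum $S''$.} For a power of two $r\le n$, let $\Sigma_r$ be
the sum of $Y_I$ over the intervals $I=[ir,(i+1)r)\subset[0,n)$. Then
$\Sigma_1=S''$ and $\Sigma_n=Y_{[0,n)}$. If $I=[u,u+2r)$ has left half $I'$
and right half $I''$, then
\[ Y_{I'}+Y_{I''}-Y_I=(\EE_{u+r}-\EE_{u+2r})Y_{I'} . \]
These functions are orthogonal for disjoint intervals $I$. So (\ref{YI})
gives
\[ \|\Sigma_r-\Sigma_{2r}\|_2\le\sqrt{n/r}\,\bigl(A(r)+KB(r)\bigr)
   \qquad(r<n), \]
and also $\|\Sigma_n\|_2\le A(n)+KB(n)$. Summing over $r$ and using
(\ref{Bsum}) completes the proof. \hfill$\square$

\begin{prop}\label{closed}
If $n$ is a power of two, then
\[ \frac{M(n)}{\sqrt n}+\sideset{}{^*}\sum_{r\le n}r^{-1/2}A(r)
   \lesssim\frac{b_n}{\sqrt n}+\cV_n(\psi). \]
\end{prop}

\emph{Proof:} Write $\Theta_n$ for the right side. It is non-decreasing and
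bounded away from $0$. Lemma \ref{block}, with block length $q$ and
$T=3q,4q$, covers the times $2q<j\le4q$. So for a power of two $r$,
\[ A(r)\lesssim1+\sideset{}{^*}\sum_{q<r}\bigl(q^{1-p}M(q)+qe_q\bigr). \]
Multiply by $r^{-1/2}$, sum over $r\le n$, and exchange the sums. Since
$v_t(\psi)$ is non-increasing in $t$, we have
$\sum^*_{q\le n}\sqrt q\,v_{cq}(\psi)\lesssim1+\cV_n(\psi)$. Using also
(\ref{Bsum}), we obtain
\begin{equation}\label{Asum}
 \sideset{}{^*}\sum_{r\le n}r^{-1/2}A(r)\lesssim\Theta_n
 +\sideset{}{^*}\sum_{q<n}q^{1-p}\,\frac{M(q)}{\sqrt q}.
\end{equation}
By Proposition \ref{moment}, $M(n)/\sqrt n$ is at most a constant $C$ times
the right side of (\ref{Asum}). Induction over powers of two now gives
\[ \frac{M(n)}{\sqrt n}\le C\,\Theta_n\prod_{2^i<n}
   \bigl(1+C\,2^{i(1-p)}\bigr). \]
The product is bounded because $p>1$. Substituting this back into
(\ref{Asum}) bounds the other term. \hfill$\square$

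\section{Decay of correlations}

We can now prove Theorem \ref{towerthm}. After subtracting a constant and
rescaling, we may assume $\int\psi\,d\nu=0$ and $\|\psi\|_\infty\le1$. Then
$\cC_n(\varphi,\psi;\nu)\le\|\varphi\|_\infty\|P^n\psi\|_1$. It is enough to
consider $n\ge4$, and we are free to decrease $c$ at the end.

\emph{Case 3.} Let $k$ be the power of two with $4k\le n<8k$. Since
$\|P^j\psi\|_1$ is non-increasing,
\[ \|P^n\psi\|_1\le\frac1k\int\sum_{3k<j\le4k}|P^j\psi|\,d\nu . \]
The levels $\ell>k$ contribute $\cO(k^{1-\alpha})$. On a level $\ell\le k$,
use (\ref{basic}) and Lemma \ref{block} with $T=4k-\ell$. Together with
Proposition \ref{closed}, this gives
\[ \|P^n\psi\|_1\lesssim k^{-p}M(k)+e_k
   \lesssim b_kk^{-p}+k^{1/2-p}\,\cV_k(\psi)+k^{1-\alpha}+v_{ck}(\psi), \]
as required.

Suppose $\psi\in(V4,\gamma)$. If $\gamma>\frac12$ then $\cV_n(\psi)$ is
bounded, so $n^{1/2-p}\cV_n(\psi)=\cO(b_nn^{-p})$. If $\gamma\le\frac12$ then
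$n^{1/2-p}\cV_n(\psi)=\cO(n^{1-p-\gamma}\log n)=\cO(n^{-\gamma})$. This
proves (\ref{mainrate}).

\emph{Case 2.} Apply Case 3 with $p=\alpha$, and note that $b_n\lesssim n$
and $\cV_n(\psi)\lesssim\sqrt n$.

\emph{Case 1.} We use the following H\"older estimate, which is
\cite[Theorem 2.7]{KKM} with reference measure $\mu$ and metric $\beta^s$.
Under the assumptions of Case 1, there is $c_2>0$ such that
$\|P^jf\|_1\lesssim e^{-c_2j^\kappa}$ whenever $\int f\,d\nu=0$,
$\|f\|_\infty\le1$ and $|f(z)-f(z')|\le\beta^{s(z,z')}$ for all $z,z'$.

Let $k=\lfloor n/2\rfloor$, take $\psi_k$ from Lemma \ref{approx}, and put
$\psi'=\psi_k-\int\psi_k\,d\nu$. By the last part of Lemma \ref{distortion},
the quoted estimate applies to a fixed multiple of $P^k\psi'$. Hence
\[ \|P^n\psi\|_1\le\|\psi-\psi'\|_1+\|P^{n-k}(P^k\psi')\|_1
   \lesssim e^{-c_1k^\kappa}+v_{ck}(\psi)+e^{-c_2k^\kappa}. \]

Finally, Case 3 shows that correlations tend to zero for
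$\psi\in\bigcup_k\cH_k$, which is dense in $L^1$. So $\nu$ is mixing. An
ergodic acip equivalent to $m$ is the only acip. \hfill$\square$

\section{Central Limit Theorem}

We prove the positive part of Corollary \ref{clt}; the counterexample is in
\S\ref{cltexample}. We use the theorem of Maxwell and Woodroofe \cite{MW}.
It concerns a stationary ergodic Markov chain $(X_j)$ with transition
operator $P$, and a square integrable function $\psi$ of mean zero. If
\begin{equation}\label{mw}
 \sum_{n\ge1}n^{-3/2}\Bigl\|\sum_{j=0}^{n-1}P^j\psi\Bigr\|_2<\infty ,
\end{equation}
then $n^{-1/2}\sum_{j<n}\psi(X_j)$ converges in distribution to a centred,
possibly degenerate, normal law.

For our operator $P$ and initial law $\nu$, the vector
$(X_{n-1},\ldots,X_0)$ has the law of $(z,Fz,\ldots,F^{n-1}z)$. So the chain
is ergodic, and its sums have the same laws as the Birkhoff sums. It remains
to check (\ref{mw}), with $\psi$ normalised as in \S\ref{sums}. By
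(\ref{basic}),
\[ \Bigl|\sum_{j<n}P^j\psi(x,\ell)\Bigr|\le\min(\ell+1,n)+A(n). \]
As $\alpha>2$ and $\cV_n(\psi)$ is bounded, Proposition \ref{closed} gives
$\sum^*_rr^{-1/2}A(r)<\infty$. Since $A$ is non-decreasing,
$\sum_nn^{-3/2}A(n)<\infty$. For $0<\varepsilon<\min(1,\alpha-2)$ we also
have
\[ \int\min(\ell+1,n)^2\,d\nu\le n^{1-\varepsilon}
   \int(\ell+1)^{1+\varepsilon}\,d\nu=\cO(n^{1-\varepsilon}). \]
Thus (\ref{mw}) holds. \hfill$\square$

\section{Applications}
\label{applications}

Let $f$ be a map of a compact Riemannian manifold $X$, non-singular for
Lebesgue measure. We say that $f$ \emph{admits a tower} if it has an induced
map $f^R$ with full branches whose coding, with normalised Lebesgue measure
as $m_0$, satisfies the assumptions of \S\ref{towers}. The projection
$\pi(x,\ell)=f^\ell x$ satisfies $\pi\circ F=f\circ\pi$. So $\pi_*\nu$ is an
acip for $f$, and
\[ \cC_n(\varphi,\psi;\pi_*\nu)=\cC_n(\varphi\circ\pi,\psi\circ\pi;\nu). \]
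The Birkhoff sums of $\psi$ and $\psi\circ\pi$ also have the same laws.

We call the projection \emph{H\"older} if
$d(\pi z,\pi z')\le C\theta^{s(z,z')}$ for some $\theta<1$. In that case
$v_n(\psi\circ\pi)\le\mathcal R_{C\theta^n}(\psi)$, so $\psi\in(R4,\gamma)$
implies $\psi\circ\pi\in(V4,\gamma)$. Theorem \ref{generalthm} now follows
from Case 2 of Theorem \ref{towerthm} and Corollary \ref{clt}.

For Theorem \ref{uniformthm}, cut the circle at the preimages of a fixed
point and take $R\equiv1$. Cylinders shrink exponentially, so the projection
is H\"older and $J=|f'|$ satisfies $(D_p)$. Apply (\ref{mainrate}) and
Corollary \ref{clt} with any $\alpha>\max(2,1+\gamma)$.

For Theorem \ref{indiffthm}, take the first return map to $Y=[x_*,1]$. It has
one full branch for each return time $1,2,\ldots$. Let $I_j$ be the interval
of points of $[0,x_*)$ which first enter $Y$ at time $j$. We use two standard
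facts which involve only the left branch (see \cite[\S6]{Y}):
\[ \sum_{j\ge n}|I_j|=\cO(n^{-\alpha}),\qquad
   \Bigl|\log\frac{(f^j)'(x)}{(f^j)'(y)}\Bigr|\le C|f^jx-f^jy|
   \quad(x,y\in I_j). \]
The first gives the tail assumption. Let $\theta^{-1}=\min_Yf'>1$. As
$f'\ge1$ everywhere, points $x,y$ in the same branch of $f^R$ satisfy
\[ |f^\ell x-f^\ell y|\le|f^Rx-f^Ry|\le\theta^{s(x,y)-1}
   \qquad(0\le\ell\le R). \]
So the projection is H\"older. In the formula
$\log J=\log f'+\log(f^{R-1})'\circ f$, the first term has variations
$\cO(n^{-p})$ and the second has variations $\cO(\theta^n)$. Thus $(D_p)$
holds, and (\ref{mainrate}) and Corollary \ref{clt} apply.

\section{Examples attaining the bounds}
\label{example}

We finish by proving Theorem \ref{sharpthm} and the last assertion of
Corollary \ref{clt}.

\subsection{The observable and the return time}

Take $\psi=\one_{\Delta_0}$ and $\varphi=\one_{\{\ell>n\}}$. Then
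$(\varphi\circ F^n)\psi=0$, so
\[ \cC_n(\varphi,\psi;\nu)=\nu(\Delta_0)\,\nu\{\ell>n\}
   \gtrsim\sum_{\ell>n}m_0\{R>\ell\}. \]
Next fix $E\in\eta$, and take $\varphi=\one_E$ and
$\psi=n^{-\gamma}\one_E\circ F^n$. Then $v_j(\psi)\le n^{-\gamma}$ for
$j\le n$ and $v_j(\psi)=0$ for $j>n$, while
$\cC_n(\varphi,\psi;\nu)=n^{-\gamma}\nu(E)(1-\nu(E))$. This proves part 1.

\subsection{The Jacobian}
\label{jacexample}

We prove parts 2 and 3 together. Letters are triples $(r,\sigma,\omega)$ with
$\sigma,\omega\in\{\pm1\}$, and $R(r,\sigma,\omega)=r$. We first construct a
stationary two-sided sequence of letters, and then a suitable reference
measure.

Let $r_t,\sigma_t$ ($t\in\mathbb Z$) be independent random variables, with
$\sigma_t$ uniform on $\{\pm1\}$. For part 2, $r_t$ is a positive integer
with $\PP(r_t>n)=(n+1)^{-\alpha}$. For part 3, $r_t\equiv1$ and $b_n$ is to
be read as $\sqrt n$. Write $\xi_t=(r_t,\sigma_t)$, and let $S$ be the shift
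acting on $\xi=(\xi_t)$. In the rest of the paper $k$ ranges over
$2,4,8,\ldots$.

For $k=2^i$, consider the word consisting of $i$ plus signs followed by a
minus sign. Let $Z_k$ be the event that this word occurs in $(\sigma_t)$
starting at position $0$, but not at any of the positions $1,\ldots,k-1$. The
word has probability $1/(2k)$ and cannot overlap itself. Consequently:
\begin{itemize}
\item $Z_k$ depends only on $\sigma_0,\ldots,\sigma_{2k-1}$, and
$\PP(Z_k)\ge1/(4k)$;
\item the events $Z_k$ are pairwise disjoint;
\item among any $k$ consecutive integers $t$, at most one has
$S^t\xi\in Z_k$.
\end{itemize}

Define a sequence $\tilde\sigma_1,\tilde\sigma_2,\ldots$ by writing
$\sigma_{-1}$ a total of $r_{-1}$ times, then $\sigma_{-2}$ a total of
$r_{-2}$ times, and so on. Put
\[ X_k=\sum_{k<j\le2k}\tilde\sigma_j,\qquad
   \theta_k(\xi)=\tfrac12k^{1-p}\,\one_{Z_k}\operatorname{sign}X_k . \]
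Note that $X_k$ depends only on $\xi_{-2k},\ldots,\xi_{-1}$. Given $\xi$,
choose the signs $\omega_t$ independently, with means
$\sum_k\theta_k(S^t\xi)$. At most one term of this sum is non-zero. So the
conditional probability of the value $\omega_t$ is
\begin{equation}\label{weights}
 \frac12\prod_k\bigl(1+\omega_t\,\theta_k(S^t\xi)\bigr).
\end{equation}
The sequence $x_t=(r_t,\sigma_t,\omega_t)$ is stationary. Let $\mu'$ be the
law of $(x_t)_{t\ge0}$.

\begin{lemma}\label{reference}
There is a probability measure $m_0$ on $\Delta_0$ which satisfies $(D_p)$,
and for which $d\mu'/dm_0$ exists and is bounded away from $0$ and $\infty$.
\end{lemma}

\emph{Proof:} Define a measure $m_*$ in the same way as $\mu'$, except that
the product (\ref{weights}) is restricted to $2k\le t$. This involves only
$(\xi_t)_{t\ge0}$. For each $k$, at most two of the omitted factors, those
with $0\le t<2k$, differ from $1$. Since $\sum_kk^{1-p}<\infty$, the two
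conditional laws of $(\omega_t)_{t\ge0}$ given $\xi$ are comparable,
uniformly in $\xi$. Hence $\mu'\asymp m_*$.

Put $h_k(x)=\log\bigl(1+\omega_{2k}\,\theta_k(S^{2k}\xi)\bigr)$. This
function depends only on the first $4k$ letters of $x$, and
$|h_k|\le k^{1-p}$. At any point, at most one of the functions
$h_k\circ G^t$, $0\le t<k$, is non-zero.

Fix a letter $a=(r,\sigma,\omega)$, and put $\pi_a=\frac14\PP(r_0=r)$. We
compare the probability measure $E\mapsto m_*(aE)/\pi_a$ with $m_*$. Their
$\xi$-coordinates have the same law. Given these coordinates, both are
product measures in the signs $\omega$. The weight at position $t$ of $ax$
equals the weight at position $t-1$ of $x$ unless $t=2k$ for some $k$, and
then the ratio is $e^{h_k(ax)}$. The product of these ratios converges
uniformly, so it is the density of the first measure with respect to the
second. Thus the Jacobian $J_*$ of $m_*$ is given by
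\[ \log J_*(x)=-\log\pi_{x_0}-\sum_kh_k(x). \]

We now spread each $h_k$ over $k$ iterates. Let
\[ \Phi=\sum_k\sum_{t=0}^{k-1}\Bigl(1-\frac{t+1}k\Bigr)h_k\circ G^t . \]
Then $|\Phi|\le\sum_kk^{1-p}<\infty$. Let $m_0$ be the normalisation of
$e^{-\Phi}m_*$. Its Jacobian satisfies
\[ \log J=\log J_*+\Phi-\Phi\circ G
   =-\log\pi_{x_0}-\sum_k\frac1k\sum_{t=0}^{k-1}h_k\circ G^t . \]
The $k$th term is bounded by $k^{-p}$ and depends only on the first $5k$
letters. So if $s(x,y)=n\ge1$, then
$|\log J(x)-\log J(y)|\le2\sum_{5k>n}k^{-p}\lesssim n^{-p}$.
\hfill$\square$

\medskip
The tower over $m_0$ satisfies our standing assumptions, and in part 2 we
have $m_0\{R>n\}\asymp n^{-\alpha}$. Uniqueness of the acip gives
$\mu=\mu'$.

\begin{sublemma}\label{fluct}
$\EE|X_k|\gtrsim b_k$.
\end{sublemma}

\emph{Proof:} Write $X_k=\sum_{i\ge1}L_i\sigma_{-i}$, where $L_i$ is the
number of indices $j\in(k,2k]$ in the $i$th block of $(\tilde\sigma_j)$. The
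$L_i$ depend only on $(r_t)$, so Khintchine's inequality gives
$\EE|X_k|\gtrsim\EE(\sum_iL_i^2)^{1/2}$. We always have
$\sum_iL_i^2\ge\sum_iL_i=k$. This settles part 3, the case $\alpha>2$, and
any bounded range of $k$.

Suppose $\alpha\le2$ and $k$ is large. Let $I$ be the set of integers between
$5k/(4\bar R)$ and $7k/(4\bar R)$. By the law of large numbers, the
probability that $L_i=r_{-i}$ for all $i\in I$ tends to $1$. The variable
$Y=\sum_{i\in I}\min(r_{-i},b_k)^2$ satisfies $\EE Y\asymp b_k^2$ and
$\EE Y^2\le(\EE Y)^2+b_k^2\,\EE Y$. By the Paley--Zygmund inequality,
$\PP(Y\ge\frac12\EE Y)$ is bounded away from $0$. So
$\sum_iL_i^2\gtrsim b_k^2$ with probability bounded away from $0$.
\hfill$\square$

\medskip
Let $\psi(x,\ell)=\sigma_0$. This function has mean zero. Since $g(a|x)$ is
the conditional probability that $x$ is preceded by $a$, for almost every
$x\in\Delta_0$ we have
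\[ P^j\psi(x)=\EE(\tilde\sigma_j\mid x_0,x_1,\ldots). \]
Given $n\ge1$, choose $k$ with $n\le k\le2n$, and define on $\Delta$
\[ \phi_k=\one_{\Delta_0}\one_{Z_k}\,\omega_0,\qquad
   \varphi=\sum_{k<j\le2k}\phi_k\circ F^{j-n}. \]
In $k$ consecutive steps an orbit visits $\Delta_0$ at most $k$ times, at
consecutive iterates of $G$. So at most one term is non-zero, and
$\|\varphi\|_\infty\le1$. Conditioning on $\xi$, and then using the
independence of $Z_k$ and $X_k$, we find
\begin{align*}
 \bar R\int(\varphi\circ F^n)\,\psi\,d\nu
  &=\bar R\sum_{k<j\le2k}\int\phi_k\,P^j\psi\,d\nu
   =\EE(\one_{Z_k}\omega_0X_k)\\
  &=\EE(\theta_kX_k)=\tfrac12k^{1-p}\,\PP(Z_k)\,\EE|X_k|
   \gtrsim b_nn^{-p}.
\end{align*}
As $v_j(\psi)=0$ for $j\ge1$, this is a lower bound for every $U_n(\gamma)$.
Combining it with part 1 and Case 3 of Theorem \ref{towerthm} proves parts 2
and 3. In part 3 the upper bound is used with any
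$\alpha>\max(2,1+\gamma)$. \hfill$\square$

\subsection{The Central Limit Theorem at $\gamma=\frac12$}
\label{cltexample}

Take $R\equiv1$ and the uniform Bernoulli measure on the four letters
$(\sigma,\omega)$. With $Z_k$ and $\phi_k$ as in \S\ref{jacexample}, let
\[ \psi=\sum_kk^{-1/2}\sum_{t=0}^{k-1}\phi_k\circ F^t . \]
The inner sum is bounded by $1$ and depends only on the first $3k$ letters.
So $\psi$ is bounded, has mean zero, and lies in $(V4,\frac12)$.

Its $n$th Birkhoff sum has the form $\sum_ta_{n,t}\,\omega_t$, with
coefficients depending only on $(\sigma_t)$. If $k\le t<n$ and
$S^t\xi\in Z_k$, then $a_{n,t}=\sqrt k$. Since $\sum_kk\,\PP(Z_k)=\infty$,
the ergodic theorem shows that $n^{-1}\sum_ta_{n,t}^2\to\infty$ almost
surely. By the Paley--Zygmund inequality, given $(\sigma_t)$, the Birkhoff
sum has modulus at least $\frac12(\sum_ta_{n,t}^2)^{1/2}$ with probability at
least $\frac3{16}$. The sums divided by $\sqrt n$ are therefore not tight,
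and the Central Limit Theorem fails. \hfill$\square$

\end{document}
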